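\documentclass[reqno,11pt]{amsart}
\usepackage[text={155mm,235mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[Smoothing moment-angle manifolds]{Smooth structures on moment-angle manifolds and their torus symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{57S12; 57R10; 57S15}
\keywords{moment-angle manifolds, triangulated spheres, smoothing theory, torus actions.}

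\begin{abstract}
Consider the moment-angle manifold of a triangulated $(n-1)$-sphere on $m$ vertices, with its action of the torus $T^m$.
It is known to be smooth when the sphere comes from a complete fan.
We prove that it admits a smooth structure for every triangulated sphere, and even for every generalized homology sphere, which answers a question of Buchstaber--Panov.
We also show that any closed subgroup of $T^m$ of dimension at most $m-n+1$ can be made to act smoothly, and that this fails in dimension $m-n+3$.
The whole torus can be made to act smoothly if and only if all links of dimension at least two are simply connected.
As an application, every partial quotient of a moment-angle manifold is a smooth stably complex manifold.
\end{abstract}

\maketitle

\section{Introduction}

Davis--Januszkiewicz \cite{DJ91} attached to a simplicial complex $K$ on $m$ vertices a space $\Z_K$ with an action of the torus $T^m$.
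Under the name of \emph{moment-angle complex} it has become a central object of toric topology.
Buchstaber--Panov \cite{BP15} showed that $\Z_K$ is a closed topological manifold when $K$ triangulates a sphere.
Cai \cite{Cai17} later proved that $\Z_K$ is a closed topological manifold exactly when $K$ is a generalized homology sphere.

Smooth structures on $\Z_K$ have usually been obtained from convex geometry.
If $K$ bounds a simplicial polytope, then $\Z_K$ is a regular level set of a moment map, that is, a nondegenerate intersection of Hermitian quadrics; see Bosio--Meersseman \cite{BM06}.
Panov--Ustinovsky \cite{PU12} and Tambour \cite{Ta12} treated spheres that underlie complete simplicial fans, for which $\Z_K$ is the leaf space of a foliation on an open subset of $\C^m$.
A recent account of this method is given in \cite{Pa24}.
Many spheres underlie no fan, and by the double suspension theorem some are not even piecewise linear.
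Whether $\Z_K$ has a smooth structure for an arbitrary triangulated sphere was left open in \cite{Pa13} and \cite{BP15}.

In this paper we answer this question affirmatively, for all generalized homology spheres (Theorem \ref{thm1}).
The proof is short.
We observe that $\Z_K\times\R^m$ is an open subset of the product of $\C^m$ with the open cone on $K$, and then remove the Euclidean factor by the product structure theorem of Kirby--Siebenmann \cite{KS77}.

Most of the paper concerns the finer question of how much of the torus action can be smoothed along with the manifold.
Let $\dim K=n-1$.
From a general criterion (Theorem \ref{thm2}) we deduce that every closed subgroup $H\subset T^m$ with $\dim H\leq m-n+1$ acts smoothly in a suitable smooth structure (Corollary \ref{small}).
This covers all finite subgroups and all subgroups that act freely, so it yields smooth structures on all partial quotients $\Z_K/H$.
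For $H=T^m$ we obtain a necessary and sufficient condition on the links of $K$ (Corollary \ref{full}).
We then construct a triangulated $5$-sphere and a subgroup of dimension $m-n+3$ whose action cannot be smoothed (Corollary \ref{sharp}).
We do not decide whether the bound $m-n+1$ can be raised to $m-n+2$, and we do not construct complex structures.

Several of our techniques have classical precedents.
The use of Edwards' theorem to recognize $\Z_K$ as a manifold is due to Cai \cite{Cai17}.
Smoothing an action one stratum at a time is the principle of the $G$-smoothing theory of Lashof--Rothenberg \cite{LR78}.
The case $H=T^m$ amounts to smoothing the orbit space as a manifold with corners, and is close to the work of Davis \cite{Da83} on smoothing reflection groups.
The signature argument in our example is the one used for non-smoothable knots in $S^5$, cf.\ \cite{CS73}.

The sections are arranged as follows.
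Section \ref{sec2} fixes notation and states the results from geometric topology that we use.
Section \ref{sec3} proves that moment-angle manifolds are smoothable.
Section \ref{sec4} adapts the construction to the coordinate strata of $\Z_K$.
Section \ref{sec5} establishes the results on invariant smooth structures.
Section \ref{sec6} presents the non-smoothable actions.
Two extension lemmas are proved in the appendix.

\section{Homology spheres and smoothings of topological manifolds}\label{sec2}

Let $K$ be a simplicial complex of dimension $n-1\geq0$ on the set $[m]=\{1,\dots,m\}$.
The empty set is a face, and elements of $[m]$ that are not vertices of $K$ are allowed.
For $\sigma\in K$ we put $k(\sigma)=n-|\sigma|$, and we regard the link $\lk\sigma$ as a complex on $[m]\setminus\sigma$.
For $I\subset[m]$ we write $T^I\subset T^m$ for the coordinate subtorus.
Let $D\subset\C$ be the closed unit disc, and let $D_\varepsilon$ be the open disc of radius $\varepsilon$.

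\begin{defn}
The \emph{moment-angle complex} and the \emph{open cone} of $K$ are
\[
\Z_K=\bigl\{z\in D^m \,\big|\, \{i: |z_i|<1\}\in K\bigr\},\qquad
C(K)=\bigl\{y\in[0,\infty)^m \,\big|\, \{i: y_i>0\}\in K\bigr\}.
\]
The torus $T^m$ acts on $\Z_K$ coordinatewise.
\end{defn}

For $\sigma\in K$ let $Z_\sigma=\{z\in\Z_K\,|\,z_i=0\text{ for }i\in\sigma\}$, so that $Z_\emptyset=\Z_K$.
For faces $\sigma\subset\tau$ and $0<\varepsilon\leq1$ we have equivariant identifications
\begin{align}
\{z\in Z_\sigma \,|\, |z_i|<\varepsilon\text{ for }i\in\tau\}&=D_\varepsilon^{\tau\setminus\sigma}\times Z_\tau, \label{tube}\\
\{z\in Z_\sigma \,|\, |z_i|<1\text{ for }i\in\tau,\ z_i\neq0\text{ for }i\notin\tau\}
&=D_1^{\tau\setminus\sigma}\times T^{[m]\setminus\tau}\times C(\lk\tau). \label{chart}
\end{align}
In \eqref{chart} a coordinate $z_i$ with $i\notin\tau$ is replaced by the pair $(z_i/|z_i|,-\log|z_i|)$.
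Both sets are open in $Z_\sigma$, and the second contains every point whose set of vanishing coordinates is exactly $\tau$.

\begin{defn}
We call $K$ a \emph{generalized homology sphere} if, for every $\sigma\in K$, including $\sigma=\emptyset$, the link $\lk\sigma$ has the reduced integral homology of $S^{k(\sigma)-1}$.
\end{defn}

Every triangulation of a sphere is a generalized homology sphere, and the class is closed under links and joins.
We use the following theorem of Edwards \cite{Ed80}, see also \cite[Section 10.4]{Da08}: a polyhedral homology manifold of dimension at least five whose vertex links are simply connected is a topological manifold.

\begin{lem}\label{cones}
Let $L$ be a generalized homology sphere of dimension $k-1$.
\begin{itemize}
\item[(i)] If $k\leq3$, then $L$ is a PL sphere.
\item[(ii)] $C(L)\times\R$ is a topological manifold.
\item[(iii)] Suppose that every link in $L$ of dimension at least two, including $L$ itself, is simply connected. Then $C(L)$ is homeomorphic to $\R^k$, and if $k\leq4$ then $L$ is a PL sphere.
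\end{itemize}
\end{lem}

\begin{proof}
Polyhedral homology manifolds of dimension at most two are PL manifolds, so (i) follows from the classification of curves and surfaces.
For (ii) we may therefore assume that $k\geq4$.
The join $\partial\Delta^2*L$ is a homology manifold of dimension $k+1\geq5$.
Its vertex links are $S^0*L$ and $\partial\Delta^2*\lk_L v$, which are simply connected because $L$ is connected and $\lk_Lv$ is non-empty.
By Edwards' theorem the join is a manifold.
The open star of an edge of $\partial\Delta^2$ in this join is homeomorphic to $C(L)\times\R$.

For (iii), the vertex links of $L$ are topological spheres by induction on $k$, so $|L|$ is a closed manifold.
If $k\geq4$ it is a simply connected homology sphere, and hence a sphere by the topological Poincar\'e conjecture (Perelman, Freedman, Newman).
Finally, every triangulation of $S^3$ is a PL sphere by Moise's theorem.
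\end{proof}

Unless we say otherwise, manifolds are second countable and have no boundary.
A \emph{smoothing} of a topological manifold $M$ is a smooth structure compatible with its topology.
A smoothing of $M\times\R^N$ is a \emph{product} if it has the form $\Sigma\times\R^N$ for a smoothing $\Sigma$ of $M$.
This property is local on $M$.

\begin{defn}
A \emph{concordance} on $M$ from $\Sigma_0$ to $\Sigma_1$ is a smoothing of $M\times\R$ which, for some $t_0>0$, agrees with $\Sigma_0\times\R$ on $M\times(-\infty,-t_0)$ and with $\Sigma_1\times\R$ on $M\times(t_0,\infty)$.
It is \emph{constant} over an open set $U$ if it agrees with $\Sigma_0\times\R$ on $U\times\R$.
If a compact Lie group $H$ acts on $M$, then an \emph{$H$-smoothing} or an \emph{$H$-concordance} is one for which the action is smooth.
\end{defn}

By the collar theorem, this notion of concordance is interchangeable with the usual one on $M\times[0,1]$.
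The next statement collects the results of \cite[Essay I, Sections 4--5; Essays IV and V]{KS77} that we need.

\begin{thm}[Kirby--Siebenmann]\label{KS}
Let $M$ be a topological manifold of dimension at least five, let $A\subset M$ be closed, and let $U$ be an open neighborhood of $A$.
\begin{itemize}
\item[(i)] Concordant smoothings of $M$ are isotopic.
\item[(ii)] Let $\Sigma$ be a smoothing of $M$. Any concordance on $U$ starting at $\Sigma|_U$ agrees, over a neighborhood of $A$, with a concordance on $M$ starting at $\Sigma$.
\item[(iii)] Let $\Theta$ be a smoothing of $M\times\R^N$ which is a product on $U\times\R^N$. Then there is a concordance from $\Theta$ to a product which is constant over $U'\times\R^N$ for some open $U'\supset A$. Moreover, $\Sigma\mapsto\Sigma\times\R^N$ induces a bijection of concordance classes.
\item[(iv)] If $M$ is contractible, then it has a smoothing. If $M$ has a smoothing, then its concordance classes of smoothings correspond bijectively to $[M,\mathrm{TOP}/\mathrm{O}]$. For $i\leq6$ the group $\pi_i(\mathrm{TOP}/\mathrm{O})$ vanishes, except that $\pi_3(\mathrm{TOP}/\mathrm{O})=\ZZ/2$.
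\end{itemize}
\end{thm}

In low dimensions we use instead the smoothing theory of PL manifolds \cite{HM74}.

\begin{thm}[Munkres, Hirsch--Mazur]\label{PL}
Let $M$ be a PL manifold of dimension at most four and let $A\subset M$ be closed.
Any smoothing of a neighborhood of $A$ compatible with the PL structure agrees near $A$ with a compatible smoothing of $M$.
\end{thm}

\section{The smoothing theorem for moment-angle manifolds}\label{sec3}

From now on $K$ is a generalized homology sphere.
Since $[m]\notin K$, the torus in \eqref{chart} has positive dimension.
So Lemma \ref{cones}(ii) shows that each $Z_\sigma$ is a closed topological manifold of dimension $m+n-2|\sigma|$.
Put
\[
E=C(K)\times\R^4,\qquad N=m+4.
\]
Then $E$ is a contractible manifold of dimension $n+4\geq5$.
By Theorem \ref{KS}(iv) it has a smoothing, unique up to concordance.
We let $T^m$ act on $\C^m\times E$ through the first factor, so this action is smooth for every smoothing of $E$.

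\begin{lem}\label{embedding}
Let $\varphi=(w,y):D\times\R\rightarrow\C\times[0,\infty)$ be an open embedding such that $y(z,s)=0$ if and only if $|z|=1$.
Then
\[
\Phi:\Z_K\times\R^m\times\R^4\longrightarrow\C^m\times E,\qquad
\Phi(z,s,u)=\bigl((w(z_i,s_i))_{i\in[m]},\,(y(z_i,s_i))_{i\in[m]},\,u\bigr)
\]
is an open embedding.
If $\varphi$ commutes with rotations, then $\Phi$ is $T^m$-equivariant.
\end{lem}

\begin{proof}
The map $\varphi^m\times\mathrm{id}$ is an open embedding of $(D\times\R)^m\times\R^4$ in $(\C\times[0,\infty))^m\times\R^4$.
Since $y(z_i,s_i)>0$ exactly when $|z_i|<1$, the full preimage of the subspace $\C^m\times C(K)\times\R^4$ is $\Z_K\times\R^m\times\R^4$.
The restriction of an open embedding to the full preimage of a subspace is an open embedding in that subspace.
Equivariance is clear from the formula.
\end{proof}

The simplest such map is the diffeomorphism
\[
\varphi_0:D\times\R\longrightarrow(\C\times[0,\infty))\setminus\{0\},\qquad
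\varphi_0(z,s)=e^s\,(2z,\,1-|z|^2).
\]
Let $\Theta_0$ be the smoothing of $\Z_K\times\R^N$ pulled back from $\C^m\times E$ by the corresponding embedding.
A concordance on $E$ pulls back to a concordance, so the concordance class of $\Theta_0$ depends only on $K$.

\begin{thm}\label{thm1}
Let $K$ be a generalized homology sphere, for instance any triangulation of a sphere.
Then $\Z_K$ admits a stably parallelizable smooth structure.
If $m+n\geq5$, then up to isotopy there is exactly one smoothing $\Sigma$ of $\Z_K$ such that $\Sigma\times\R^N$ is concordant to $\Theta_0$.
\end{thm}

\begin{proof}
We have $m\geq n+1$.
So if $m+n\leq4$, then $n=1$ and $\Z_K=S^3\times T^{m-2}$.
If $m+n\geq5$, then $\Sigma$ exists and is unique up to isotopy by Theorem \ref{KS}(i) and (iii).
The two ends of a concordance have stably isomorphic tangent bundles.
The tangent bundle of $\Theta_0$ is pulled back from the contractible manifold $\C^m\times E$, so $\Sigma$ is stably parallelizable.
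\end{proof}

We call the isotopy class in Theorem \ref{thm1} the \emph{canonical} one.

\begin{cor}\label{parallel}
If $m+n$ is even, then $\Z_K$ admits a parallelizable smooth structure, and hence an almost complex structure.
\end{cor}

\begin{proof}
The manifold $\Z_K$ is connected, and its Euler characteristic vanishes because the diagonal circle acts freely.
A closed connected stably parallelizable manifold of even dimension with zero Euler characteristic is parallelizable \cite{BK66}.
\end{proof}

\section{Stable smoothings adapted to the coordinate strata}\label{sec4}

The smoothing $\Theta_0$ is $T^m$-invariant, but Theorem \ref{KS} does not remove the factor $\R^N$ equivariantly.
We will remove it on the orbit spaces of the strata, one after another.
Orbit spaces of dimension less than five have to be dealt with in advance, and this is the purpose of the present section.

\begin{defn}\label{admissible}
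A set of faces $\LL\subset K$, possibly empty, is \emph{admissible} if the following conditions hold.
\begin{itemize}
\item[(1)] If $\sigma\in\LL$ and $\sigma\subset\tau\in K$, then $\tau\in\LL$.
\item[(2)] For each $\sigma\in\LL$ we have $k(\sigma)\leq4$, and $\lk\sigma$ is a PL sphere.
\item[(3)] $H^3(|\LL|;\ZZ/2)=0$, where $|\LL|$ is the order complex of $\LL$ under inclusion.
\end{itemize}
\end{defn}

For $\sigma\in K$ and $c>0$ put
\[
O_\sigma(c)=\{y\in C(K)\,|\,y_i>c\text{ for }i\in\sigma\}=(c,\infty)^\sigma\times C(\lk\sigma).
\]

\begin{lem}\label{split}
Let $\LL$ be admissible.
Then there are a smoothing of $E$, a constant $c>0$, and smoothings $S_\sigma$ of $C(\lk\sigma)$ for $\sigma\in\LL$, such that the smoothing of $E$ restricts to $(c,\infty)^\sigma\times S_\sigma\times\R^4$ on $O_\sigma(c)\times\R^4$ for every $\sigma\in\LL$.
\end{lem}

\begin{proof}
For $\sigma\in\LL$ the cone $C(\lk\sigma)$ is a PL manifold of dimension at most four.
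By descending induction on $|\sigma|$ we construct compatible smoothings $S_\sigma$ and a constant $c$ such that
\begin{equation}\label{collars}
S_\sigma=(c,\infty)^{\tau\setminus\sigma}\times S_\tau\quad\text{on}\quad
\{y\in C(\lk\sigma)\,|\,y_j>c\text{ for }j\in\tau\setminus\sigma\}
\end{equation}
for all faces $\tau\supset\sigma$.
If $\sigma$ is a facet, then $C(\lk\sigma)$ is a point.
Otherwise, for each vertex $j$ of $\lk\sigma$, give $\{y_j>c\}$ the smoothing $(c,\infty)\times S_{\sigma\cup\{j\}}$.
These agree on overlaps by \eqref{collars} for larger faces, so they define a compatible smoothing of $\{\max_jy_j>c\}$.
By Theorem \ref{PL} there is a compatible smoothing $S_\sigma$ which agrees with it near $\{\max_jy_j\geq c+1\}$.
After replacing $c$ by $c+1$ we have \eqref{collars}.

The intersection $O_\sigma(c)\cap O_\tau(c)$ equals $O_{\sigma\cup\tau}(c)$ if $\sigma\cup\tau\in K$, and is empty otherwise.
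So by \eqref{collars} the smoothings $(c,\infty)^\sigma\times S_\sigma$ glue to a smoothing $S$ of $O=\bigcup_{\sigma\in\LL}O_\sigma(c)$.
The sets $O_\sigma(c)$ are contractible.
The cones $|\{\tau\in\LL:\tau\supset\sigma\}|$ cover $|\LL|$ with the same pattern of intersections.
By the nerve theorem, $O$ is homotopy equivalent to $|\LL|$, which has dimension at most four.
Hence
\[
[O\times\R^4,\mathrm{TOP}/\mathrm{O}]=H^3(|\LL|;\ZZ/2)=0.
\]
By Theorem \ref{KS}(iv), the restriction to $O\times\R^4$ of any smoothing of $E$ is concordant to $S\times\R^4$.
Apply Theorem \ref{KS}(ii) to this concordance and to the closure of $\bigcup_{\sigma\in\LL}O_\sigma(c+1)\times\R^4$, which lies in $O\times\R^4$.
The resulting concordance on $E$ ends at a smoothing with the required property for the constant $c+1$.
\end{proof}

\begin{prop}\label{adapted}
Let $\LL$ be admissible.
Then there are $\varepsilon>0$ and $T^m$-smoothings $\Theta_\sigma$ of $Z_\sigma\times\R^N$, for all $\sigma\in K$, with the following properties.
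\begin{itemize}
\item[(i)] If $\sigma\subset\tau$, then $\Theta_\sigma=D_\varepsilon^{\tau\setminus\sigma}\times\Theta_\tau$ over the open set \eqref{tube}.
\item[(ii)] If $\sigma\in\LL$, then $\Theta_\sigma$ is a product.
\item[(iii)] $\Theta_\emptyset$ is concordant to $\Theta_0$, and its tangent bundle is equivariantly isomorphic to the product bundle with fiber $\C^m\oplus\R^{n+4}$.
\end{itemize}
\end{prop}

\begin{proof}
Take the smoothing of $E$ and the constant $c$ from Lemma \ref{split}, and fix $0<\varepsilon<e^{-c-1}$.
Rotating a suitable arc about the vertical axis gives a smooth rotation-equivariant embedding $\iota:D\rightarrow\C\times[0,\infty)$ with
\[
\iota(z)=(z,\,c+2)\ \text{ for }|z|\leq\varepsilon,\qquad
\iota(z)=(z/|z|,\,-\log|z|)\ \text{ for }|z|\geq e^{-c-1},
\]
whose second coordinate is at least $c+1$ for $|z|\leq e^{-c-1}$.
Its image is a vertical cylinder with a cap that is flat near the axis.
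Let $\nu$ be the outward unit normal.
For small $\delta>0$ the map
\[
\varphi(z,s)=(w,y)=\iota(z)+\delta\arctan(s)\,\nu(z)
\]
is a smooth open embedding that commutes with rotations, and it satisfies
\begin{align}
\varphi(z,s)&=(z,\ c+2+\delta\arctan s)&&\text{for }|z|<\varepsilon,\label{top}\\
\varphi(z,s)&=\bigl((1+\delta\arctan s)\,z/|z|,\ -\log|z|\bigr)&&\text{for }|z|>e^{-c-1},\label{side}\\
y(z,s)&>c&&\text{for }|z|<e^{-c}.\label{high}
\end{align}
Let $\Phi$ be the open embedding given by Lemma \ref{embedding}.
By \eqref{top}, its restriction to $D_\varepsilon^\sigma\times Z_\sigma\times\R^N$ is the product of the inclusion $D_\varepsilon^\sigma\subset\C^\sigma$ with a map
\[
\Phi_\sigma:Z_\sigma\times\R^N\longrightarrow\C^{[m]\setminus\sigma}\times E.
\]
Thus $\Phi_\sigma$ is an equivariant open embedding.
Let $\Theta_\sigma$ be the smoothing pulled back by $\Phi_\sigma$.
Then (i) follows from \eqref{top}.

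To prove (ii), let $\sigma\in\LL$ and $p\in Z_\sigma$.
Put $\tau=\{i:|p_i|<e^{-c}\}$, which is a face containing $\sigma$ and so lies in $\LL$.
Consider the neighborhood
\[
W=\{z\in Z_\sigma\,|\,|z_i|<e^{-c}\text{ for }i\in\tau,\ |z_i|>e^{-c-1}\text{ for }i\notin\tau\}
\]
of $p$.
By \eqref{chart} it is open in $D_1^{\tau\setminus\sigma}\times T^{[m]\setminus\tau}\times C(\lk\tau)$.
Give it the smoothing $\Sigma_W$ defined by $S_\tau$ and the standard structures on the first two factors.
By \eqref{high}, the map $\Phi_\sigma$ sends $W\times\R^N$ into $\C^{[m]\setminus\sigma}\times O_\tau(c)\times\R^4$, where the smoothing is $\C^{[m]\setminus\sigma}\times(c,\infty)^\tau\times S_\tau\times\R^4$.
By \eqref{top} and \eqref{side}, on $W\times\R^N$ it is the restriction of the product of the following maps:
\begin{itemize}
\item $s_i\mapsto c+2+\delta\arctan s_i$, for $i\in\sigma$;
\item $(z_i,s_i)\mapsto\varphi(z_i,s_i)$, for $i\in\tau\setminus\sigma$;
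\item $(t_i,s_i)\mapsto(1+\delta\arctan s_i)\,t_i$, for $i\notin\tau$, where $t_i\in S^1$;
\item the identity of $C(\lk\tau)\times\R^4$.
\end{itemize}
Each of these is a diffeomorphism onto an open set.
Therefore $\Theta_\sigma=\Sigma_W\times\R^N$ over $W$, which proves (ii).

The maps $\varphi$ and $\varphi_0$ are tubular neighborhoods of isotopic properly embedded discs, with the same co-orientation.
So they are joined by a smooth isotopy of boundary-preserving open embeddings.
Applying the construction of Lemma \ref{embedding} to this isotopy gives an open embedding of $\Z_K\times\R^N\times\R$ in $\C^m\times E\times\R$, and the pulled back smoothing is a concordance.
This proves the first assertion of (iii).
The second holds because $\Phi$ is equivariant and $TE$ is trivial.
\end{proof}

\section{Invariant smooth structures}\label{sec5}

\subsection{A criterion for closed subgroups}

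Let $H\subset T^m$ be a closed subgroup.
For $\sigma\in K$ put
\[
H_\sigma=H\cap T^\sigma,\qquad r(\sigma)=\dim T^m/(H\cdot T^\sigma),\qquad d(\sigma)=k(\sigma)+r(\sigma).
\]
If $\tau$ is the set of vanishing coordinates of a point of $\Z_K$, then its stabilizer in $H$ is $H_\tau$.

\begin{defn}
A face $\sigma$ is \emph{essential} if $H_\sigma$ acts non-trivially on the coordinate $z_i$ for every $i\in\sigma$.
For such a face we write $X_\sigma\subset Z_\sigma$ for the set of points with stabilizer $H_\sigma$.
\end{defn}

The empty face is essential, and a union of essential faces is essential whenever it is a face.
If $\sigma$ is essential, then $Z_\sigma$ is the fixed point set of $H_\sigma$.
For any face $\tau$, the coordinates on which $H_\tau$ acts non-trivially form an essential face $\rho$ with $H_\rho=H_\tau$, and $\rho$ contains all essential faces contained in $\tau$.
It follows that
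\begin{equation}\label{complement}
Z_\sigma\setminus X_\sigma=\bigcup\,\{Z_\rho\,|\,\rho\text{ essential},\ \rho\supsetneq\sigma\}.
\end{equation}

Suppose that $\sigma$ is essential and $r(\sigma)=0$.
Then $H$ surjects onto $T^{[m]\setminus\sigma}$.
Hence every face $\tau\supset\sigma$ is essential with $r(\tau)=0$, and \eqref{chart} and \eqref{complement} give
\begin{equation}\label{transitive}
X_\sigma/H=C(\lk\sigma).
\end{equation}
This leads to the following condition on the pair $(K,H)$.

\begin{flushleft}
(\textbf{S}) For every essential face $\sigma$ with $r(\sigma)=0$ and $k(\sigma)\geq3$, the link $\lk\sigma$ is simply connected.
\end{flushleft}

\begin{lem}\label{strata}
If {\rm(\textbf{S})} holds, then $X_\sigma/H$ is a topological manifold of dimension $d(\sigma)$ for every essential face $\sigma$.
\end{lem}

\begin{proof}
If $r(\sigma)=0$, this follows from \eqref{transitive} and Lemma \ref{cones}(iii), since (\textbf{S}) applies to all faces containing $\sigma$.
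Suppose that $r(\sigma)>0$.
Let $\tau$ be the set of vanishing coordinates of a point of $X_\sigma$, so that $H_\tau=H_\sigma$.
The invariant open set \eqref{chart} lies in $X_\sigma$, and $H/H_\sigma$ acts freely on its factor $T^{[m]\setminus\tau}$.
Its quotient is therefore locally homeomorphic to
\[
\R^{2|\tau\setminus\sigma|+r(\tau)}\times C(\lk\tau).
\]
Since $H_\tau=H_\sigma$, we have $r(\sigma)=r(\tau)+|\tau\setminus\sigma|$.
So the Euclidean factor has positive dimension and the total dimension is $d(\sigma)$.
Now apply Lemma \ref{cones}(ii).
\end{proof}

\begin{thm}\label{thm2}
Let $K$ be a generalized homology sphere and let $H\subset T^m$ be a closed subgroup.
\begin{itemize}
\item[(i)] If $\Z_K$ has an $H$-smoothing, then {\rm(\textbf{S})} holds.
\item[(ii)] Suppose that {\rm(\textbf{S})} holds, and that some admissible set $\LL$ contains every essential face $\sigma$ with $d(\sigma)\leq4$.
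Then $\Z_K$ has an $H$-smoothing for which $T\Z_K$ is equivariantly isomorphic to $\Z_K\times\C^m$, after adding to both bundles trivial summands with trivial action.
If $m+n\geq5$, this smoothing lies in the canonical isotopy class.
\end{itemize}
\end{thm}

\begin{proof}
For (i), let $\sigma$ be as in (\textbf{S}).
In an $H$-smoothing the fixed point set $Z_\sigma$ is a smooth submanifold, and $H/H_\sigma$ acts freely and smoothly on its open subset $X_\sigma$.
By \eqref{transitive}, $C(\lk\sigma)$ is then a contractible manifold of dimension at least three.
It remains simply connected when the apex is removed, so $\lk\sigma$ is simply connected.

For (ii), take the smoothings $\Theta_\sigma$ and the number $\varepsilon$ from Proposition \ref{adapted}.
For each essential face $\sigma$ we construct an $H$-concordance $\Gamma_\sigma$ on $Z_\sigma\times\R^N$ from $\Theta_\sigma$ to a product, in such a way that
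\begin{equation}\label{compatible}
\Gamma_\sigma=D_\varepsilon^{\rho\setminus\sigma}\times\Gamma_\rho\quad\text{over }D_\varepsilon^{\rho\setminus\sigma}\times Z_\rho,\quad\text{for all essential }\rho\supset\sigma.
\end{equation}
We use descending induction on $|\sigma|$, and allow $\varepsilon$ to decrease at each of the finitely many stages.

If $\sigma\in\LL$, let $\Gamma_\sigma$ be the constant concordance.
All faces containing $\sigma$ also lie in $\LL$, so the required properties follow from Proposition \ref{adapted}(i) and (ii).
Suppose now that $\sigma\notin\LL$.
Then $M=X_\sigma/H$ is a topological manifold of dimension $d(\sigma)\geq5$ by Lemma \ref{strata}, and $\pi:X_\sigma\rightarrow M$ is a principal bundle with group $H/H_\sigma$.
We construct $\Gamma_\sigma$ in three steps.

\paragraph{\textbf{Step 1}}
For $0<\eta\leq\varepsilon$ let $U_\eta\subset Z_\sigma$ be the union of the sets $D_\eta^{\rho\setminus\sigma}\times Z_\rho$ over all essential $\rho\supsetneq\sigma$.
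By \eqref{complement} we have $Z_\sigma=U_\eta\cup X_\sigma$.
If the sets belonging to $\rho$ and $\rho'$ meet, then $\rho\cup\rho'$ is an essential face, and their intersection is the set belonging to $\rho\cup\rho'$.
So, by \eqref{compatible} for larger faces, the concordances $D_\varepsilon^{\rho\setminus\sigma}\times\Gamma_\rho$ glue to an $H$-concordance $\Gamma$ on $U_\varepsilon\times\R^N$.
It ends at a product, and by Proposition \ref{adapted}(i) it starts at the restriction of $\Theta_\sigma$.

\paragraph{\textbf{Step 2}}
Put $U=\pi(U_\varepsilon\cap X_\sigma)$ and $A=\pi(\overline{U}_{\varepsilon/2}\cap X_\sigma)$.
Then $A$ is closed in $M$, and $U$ is an open neighborhood of $A$.
Since the action on $X_\sigma$ is free modulo $H_\sigma$, the smoothing $\Theta_\sigma$ descends to a smoothing $\overline{\Theta}$ of $M\times\R^N$.
Likewise $\Gamma$ descends to a concordance on $U\times\R^N$ from $\overline{\Theta}$ to a product.
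By Lemma \ref{extension} in the appendix, there is a concordance $\overline{\Gamma}$ on $M\times\R^N$ from $\overline{\Theta}$ to a product $\Sigma_M\times\R^N$ which agrees with the quotient of $\Gamma$ over $U'\times\R^N$, for some open set $U'$ with $A\subset U'\subset U$.

\paragraph{\textbf{Step 3}}
The final end of $\Gamma$ makes $\pi$ a smooth principal bundle over $(U',\Sigma_M)$.
By Lemma \ref{bundles} there is a smoothing $\Sigma_X$ of $X_\sigma$ which makes $\pi$ a smooth principal bundle over $(M,\Sigma_M)$, and which agrees with the previous one over an open set $U''$ with $A\subset U''\subset U'$.

Next consider the principal bundle
\[
X_\sigma\times\R^N\times\R\longrightarrow(M\times\R^N\times\R,\ \overline{\Gamma}),
\]
and denote the last coordinate by $t$.
For large $t_0$, this bundle is made smooth by $\Gamma$ over $U''\times\R^N\times\R$, by $\Theta_\sigma\times\R$ over $\{t<-t_0\}$, and by $\Sigma_X\times\R^N\times\R$ over $\{t>t_0\}$.
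These structures agree on overlaps.
Apply Lemma \ref{bundles} again, with the closed set $(A\times\R^N\times\R)\cup\{|t|\geq t_0+1\}$.
We obtain an $H$-concordance on $X_\sigma\times\R^N$ from $\Theta_\sigma$ to $\Sigma_X\times\R^N$ which agrees with $\Gamma$ over $U_{\varepsilon/2}\cap X_\sigma$.
Glue it to the restriction of $\Gamma$ over $U_{\varepsilon/2}$, and replace $\varepsilon$ by $\varepsilon/2$.
The result is an $H$-concordance $\Gamma_\sigma$ satisfying \eqref{compatible}, and the induction is complete.

\medskip
For $\sigma=\emptyset$ we get an $H$-concordance from $\Theta_\emptyset$ to a product $\Sigma\times\R^N$.
Restricting the action to $\Z_K\times\{0\}$ shows that $\Sigma$ is an $H$-smoothing.
The tangent bundle of the concordance is an $H$-vector bundle, so its restrictions to the two ends are equivariantly isomorphic.
The remaining assertions now follow from Proposition \ref{adapted}(iii).
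\end{proof}

\subsection{Small subgroups, partial quotients and the whole torus}

\begin{cor}\label{small}
Let $K$ be a generalized homology sphere.
Then $\Z_K$ has an $H$-smoothing for every closed subgroup $H\subset T^m$ with $\dim H\leq m-n+1$.
\end{cor}

\begin{proof}
For every face we have $r(\sigma)\geq m-|\sigma|-\dim H\geq k(\sigma)-1$.
So (\textbf{S}) holds vacuously, and $d(\sigma)\leq4$ forces $k(\sigma)\leq2$.
The set $\LL=\{\sigma\,|\,k(\sigma)\leq2\}$ is admissible, by Lemma \ref{cones}(i) and because $\dim|\LL|\leq2$.
Thus Theorem \ref{thm2}(ii) applies.
\end{proof}

\begin{cor}\label{quotients}
Let $K$ be a generalized homology sphere, and suppose that the closed subgroup $H\subset T^m$ acts freely on $\Z_K$.
Then $\Z_K/H$ admits a smooth structure whose tangent bundle is stably isomorphic to $L_1\oplus\cdots\oplus L_m$, where $L_i$ is the complex line bundle associated with the $i$-th coordinate character of $H$.
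\end{cor}

\begin{proof}
Freeness gives $H\cap T^\sigma=\{1\}$ for a facet $\sigma$, so $\dim H\leq m-n$.
Take the $H$-smoothing of Corollary \ref{small}.
Then $\Z_K/H$ is smooth, and $T\Z_K/H$ is the sum of $T(\Z_K/H)$ and a trivial bundle.
The isomorphism in Theorem \ref{thm2}(ii) descends to the quotient.
\end{proof}

\begin{cor}\label{full}
Let $K$ be a generalized homology sphere.
\begin{itemize}
\item[(i)] Suppose that all three-dimensional links in $K$ are simply connected. Then, for any closed subgroup $H$, the manifold $\Z_K$ has an $H$-smoothing if and only if {\rm(\textbf{S})} holds.
\item[(ii)] $\Z_K$ has a $T^m$-smoothing if and only if every link in $K$ of dimension at least two is simply connected. In particular, it has one whenever $K$ is a PL sphere.
\end{itemize}
Here $K$ itself counts as the link of the empty face.
\end{cor}

\begin{proof}
For (i) it suffices to show that $\LL=\{\sigma\,|\,k(\sigma)\leq4\}$ is admissible.
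Its links are PL spheres by Lemma \ref{cones}.
If $n\leq4$, then $\emptyset\in\LL$ and $|\LL|$ is a cone.
If $n\geq5$, then $|\LL|$ is the $4$-skeleton of the dual block decomposition of $|K|$.
The blocks are cones on homology spheres, so they compute cohomology as cells do, and $H^3(|\LL|;\ZZ/2)=H^3(|K|;\ZZ/2)=0$.

For $H=T^m$ every face is essential and has $r(\sigma)=0$.
So (\textbf{S}) is the condition stated in (ii), and it implies the hypothesis of (i).
Hence (ii) follows from (i) and Theorem \ref{thm2}(i).
\end{proof}

\section{Main example: the Poincar\'e homology sphere}\label{sec6}

In this section we show that condition (\textbf{S}) alone is not sufficient.
Let $K$ be a triangulation of the Poincar\'e homology $3$-sphere with vertex set $[m]$, so that $n=4$.
Put $e_1=2$ and $e_2=\cdots=e_m=3$, and let
\[
H=\bigl\{t\in T^m\,\big|\,t_1^{e_1}\cdots t_m^{e_m}=1\bigr\}.
\]
This is a torus of dimension $m-1=m-n+3$.
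It surjects onto $T^{[m]\setminus\tau}$ for every non-empty $\tau$, and it contains the group $\mu_i\subset T^{\{i\}}$ of $e_i$-th roots of unity.
Condition (\textbf{S}) holds, because $r(\emptyset)=1$ and the links of non-empty faces are spheres.

\begin{thm}\label{thm3}
For this pair $(K,H)$, the manifold $\Z_K$ has no $H$-smoothing.
\end{thm}

\begin{proof}
The orbit space $\Z_K/T^m$ is the closed cone on $|K|$.
The space $Y=\Z_K/H$ is obtained from the product of this cone with the circle $T^m/H$ by collapsing the circles over the base $|K|$.
So $Y=|K|*S^1$, which is a topological $5$-sphere by the double suspension theorem \cite{Can79}.
The image $B\subset Y$ of $\bigcup_iZ_{\{i\}}$ is homeomorphic to $|K|$.
Its complement $X=C(K)\times S^1$ is the quotient of the free part of the action.

Suppose that an $H$-smoothing is given.
We construct a smooth spin $4$-manifold with boundary $B$ and show that its signature is zero.

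\paragraph{\textbf{Step 1}}
We first replace the coordinates $z_i$ by smooth functions.
The set $Z_{\{i\}}$ is the fixed point set of $\mu_i$, so it is a smooth invariant submanifold of codimension two.
It is co-oriented by \eqref{tube}.
Hence there is a smooth equivariant complex line bundle on $\Z_K$ with an invariant section which vanishes exactly along $Z_{\{i\}}$ and is transverse to zero.
Its equivariant first Chern class is the image of the Thom class under
\[
H^2_H(\Z_K,\Z_K\setminus Z_{\{i\}};\ZZ)\longrightarrow H^2_H(\Z_K;\ZZ).
\]
By \eqref{tube}, this Thom class is the pullback of the equivariant Thom class of $(\C,\C\setminus\{0\})$ under the continuous equivariant map $z_i$.
So the bundle has the same equivariant Chern class as $\Z_K\times\C$ with the character $t\mapsto t_i$.

Equivariant line bundles over a closed manifold with a smooth torus action are classified by the equivariant first Chern class \cite{HY76}.
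A continuous equivariant isomorphism can be made smooth by approximation and averaging.
We therefore obtain smooth functions $f_i:\Z_K\rightarrow\C$, with $f_i(tz)=t_if_i(z)$ for $t\in H$, such that $0$ is a regular value of $f_i$ and $f_i^{-1}(0)=Z_{\{i\}}$.
The function $g=\prod_if_i^{e_i}$ is $H$-invariant.
By Sard's theorem, after multiplying $f_1$ by a constant of modulus one, we may assume that $1$ is a regular value of $g/|g|:X\rightarrow S^1$.

\paragraph{\textbf{Step 2}}
Let $F=(f_1,\dots,f_m)$ and $V=F^{-1}([0,\infty)^m)$.
We claim that $F$ is transverse to every open face of the orthant $[0,\infty)^m\subset\C^m$.
Let $z\in V$, and let $\tau$ be the set of its vanishing coordinates.
We have to show that
\begin{equation}\label{differential}
\bigl((df_i)_{i\in\tau},\,(d\arg f_j)_{j\notin\tau}\bigr):T_z\Z_K\longrightarrow\C^\tau\oplus\R^{[m]\setminus\tau}
\end{equation}
is surjective.
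Suppose that $\tau\neq\emptyset$.
The image of $(df_i)_{i\in\tau}$ projects onto each coordinate of $\C^\tau$.
It is invariant under each $\mu_i$ with $i\in\tau$, and $\mu_i$ moves only the $i$-th coordinate.
So this image is all of $\C^\tau$.
The tangent space of the orbit is killed by these $df_i$ and is mapped onto $\R^{[m]\setminus\tau}$, which proves the claim in this case.
If $\tau=\emptyset$, the tangent space of the orbit is mapped onto the hyperplane $\sum_je_jx_j=0$, and surjectivity of \eqref{differential} follows from $d\arg g\neq0$.

Thus $V$ is a compact smooth $4$-manifold with corners, with trivial normal bundle in $\Z_K$.
The Stiefel--Whitney classes of a closed manifold are homotopy invariants, so those of $\Z_K$ vanish in positive degrees by Theorem \ref{thm1}.
Hence $V$ is spin.

If $z$ and $tz$ both lie in $V$, then $t_j=1$ whenever $z_j\neq0$, so $tz=z$.
An orbit meets $V$ if and only if $g$ takes a value in $[0,\infty)$ on it.
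Therefore $V$ embeds in $Y$ with $\partial V=B$, and its interior $V^\circ$ is the regular fiber of $g/|g|:X\rightarrow S^1$ over $1$.
We orient $V$ as this fiber.
After rounding the corners, $V$ is a smooth spin $4$-manifold whose boundary is the Poincar\'e sphere.
Capping it off with the $E_8$ plumbing and applying Rokhlin's theorem \cite{Ro52}, that the signature of a closed smooth spin $4$-manifold is divisible by $16$, we get
\begin{equation}\label{rokhlin}
\operatorname{sign}(V)\equiv8\pmod{16}.
\end{equation}

\paragraph{\textbf{Step 3}}
We use rational coefficients.
For $a\in H_2(V^\circ)=H_2(V)$ let $a^{\pm}\in H_2(Y\setminus V)$ be the two push-offs.
Let $\ell$ denote the linking number in $Y$, and let $\theta$ be the matrix of the Seifert form $(a,b)\mapsto\ell(a^+,b)$.
Linking of $2$-cycles in $S^5$ is skew-symmetric, so $(a,b)\mapsto\ell(a^-,b)$ has matrix $-\theta^{\mathsf T}$.
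The intersection form of $V$ is therefore $\pm(\theta+\theta^{\mathsf T})$.

Let $\widetilde X$ be the pullback of the covering $\R\rightarrow S^1$ under $g/|g|$, and let $\Lambda=\Q[t,t^{-1}]$.
Cutting along the lifts of $V^\circ$ gives the Mayer--Vietoris sequence
\[
H_3(\widetilde X)\longrightarrow H_2(V)\otimes\Lambda\xrightarrow{\ a\,\mapsto\,a^+-ta^-\ }H_2(Y\setminus V)\otimes\Lambda\longrightarrow H_2(\widetilde X).
\]
The outer groups vanish because $X$ is homotopy equivalent to a circle.
By Alexander duality, $\ell$ identifies $H_2(Y\setminus V)$ with the dual of $H_2(V)$.
Hence $\det(\theta+t\theta^{\mathsf T})$ is a unit of $\Lambda$.
It follows that the Hermitian matrix $\zeta\theta+\bar\zeta\theta^{\mathsf T}$ is nondegenerate for all $\zeta\in S^1$, so its signature does not depend on $\zeta$.
Comparing $\zeta=1$ with $\zeta=-1$ gives $\operatorname{sign}(V)=0$, which contradicts \eqref{rokhlin}.
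\end{proof}

The same phenomenon occurs for a genuine sphere.

\begin{cor}\label{sharp}
There is a triangulation $K'$ of $S^{n'-1}$ on $m'$ vertices, with $n'=6$, and a closed subgroup $H'\subset T^{m'}$ of dimension $m'-n'+3$, such that $\Z_{K'}$ has no $H'$-smoothing.
\end{cor}

\begin{proof}
Let $K$ and $H$ be as above and put $K'=K*\partial\Delta^2$, so that $m'=m+3$.
By the double suspension theorem $K'$ triangulates $S^5$, and $\Z_{K'}=\Z_K\times\partial(D^3)$.
Let
\[
H'=H\times\{\pm(1,1)\}\times S^1\subset T^m\times T^2\times S^1,
\]
which has dimension $m=m'-n'+3$.
In an $H'$-smoothing, the fixed point set $\Z_K\times S^1$ of the middle factor would be a smooth submanifold.
The last factor of $H'$ acts freely on it, and the quotient would be an $H$-smoothing of $\Z_K$.
This is impossible by Theorem \ref{thm3}.
\end{proof}

\begin{rem}
By Corollaries \ref{small} and \ref{sharp}, the largest $j$ such that all closed subgroups of dimension at most $m-n+j$ can be made to act smoothly, for all triangulated spheres, is either $1$ or $2$.
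For $j=2$ a face with $k(\sigma)=3$ can give an orbit space $X_\sigma/H$ of dimension four, where Theorem \ref{KS} is not available.
\end{rem}

\appendix

\section{Relative extension lemmas}

This appendix proves the two standard extension statements used in the proof of Theorem \ref{thm2}.

\begin{lem}\label{extension}
Let $M$ be a topological manifold of dimension at least five, let $A\subset M$ be closed, and let $U\supset A$ be open.
Let $\Theta$ be a smoothing of $M\times\R^N$, and let $\Gamma$ be a concordance on $U\times\R^N$ from the restriction of $\Theta$ to a product.
Then there is a concordance on $M\times\R^N$ from $\Theta$ to a product which agrees with $\Gamma$ over $U'\times\R^N$, for some open set $U'$ with $A\subset U'\subset U$.
\end{lem}

\begin{proof}
Choose a closed neighborhood $A_1\subset U$ of $A$.
Apply Theorem \ref{KS}(ii) to $M\times\R^N$ and the closed set $A_1\times\R^N$.
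This gives a concordance $\Gamma_1$ from $\Theta$ to a smoothing $\Theta_1$ which agrees with $\Gamma$ over $\operatorname{int}(A_1)\times\R^N$.
In particular $\Theta_1$ is a product there.
By Theorem \ref{KS}(iii) there is a concordance $\Gamma_2$ from $\Theta_1$ to a product which is constant over $U'\times\R^N$, for some open set $U'$ with $A\subset U'\subset\operatorname{int}(A_1)$.
Translate $\Gamma_2$ far in the positive direction of $\R$ and glue it to the final end of $\Gamma_1$.
This does not change $\Gamma_1$ over $U'\times\R^N$.
\end{proof}

\begin{lem}\label{bundles}
Let $G$ be a compact Lie group, let $\pi:P\rightarrow M$ be a topological principal $G$-bundle over a smooth manifold, and let $A\subset M$ be closed.
Suppose that $P$ has the structure of a smooth principal bundle over an open neighborhood of $A$.
Then $P$ has the structure of a smooth principal bundle over $M$ which agrees with the given one over a neighborhood of $A$.
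\end{lem}

\begin{proof}
Let $W$ be a Stiefel manifold with a free smooth $G$-action whose connectivity exceeds $\dim M$.
Equivariant maps $P\rightarrow W$ are sections of the bundle $P\times_GW\rightarrow M$.
Choose a smooth section over the given neighborhood of $A$.
After shrinking the neighborhood, obstruction theory extends it to a continuous section over $M$.
This identifies $P$ with $f^*W$, for a continuous map $f:M\rightarrow W/G$, and both $f$ and the identification are smooth near $A$.
The map $f$ is homotopic to a smooth map $f'$ by a homotopy that is stationary near $A$.
By the covering homotopy theorem there is an isomorphism $f^*W\cong f'^*W$ which is the identity near $A$.
Transport the smooth structure of $f'^*W$ to $P$.
\end{proof}

\begin{thebibliography}{Can79}

\bibitem[BM06]{BM06} F. Bosio and L. Meersseman, \emph{Real quadrics in $\C^n$, complex manifolds and convex polytopes}, Acta Math. \textbf{197} (2006), 53--127.

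\bibitem[BK66]{BK66} G. E. Bredon and A. Kosinski, \emph{Vector fields on $\pi$-manifolds}, Ann. of Math. \textbf{84} (1966), 85--90.

\bibitem[BP15]{BP15} V. M. Buchstaber and T. E. Panov, \emph{Toric Topology}, Math. Surveys Monogr. 204, Amer. Math. Soc., 2015; arXiv:1210.2368.

\bibitem[Cai17]{Cai17} L. Cai, \emph{On products in a real moment-angle manifold}, J. Math. Soc. Japan \textbf{69} (2017), 503--528.

\bibitem[Can79]{Can79} J. W. Cannon, \emph{Shrinking cell-like decompositions of manifolds. Codimension three}, Ann. of Math. \textbf{110} (1979), 83--112.

\bibitem[CS73]{CS73} S. E. Cappell and J. L. Shaneson, \emph{Topological knots and knot cobordism}, Topology \textbf{12} (1973), 33--40.

\bibitem[Da83]{Da83} M. W. Davis, \emph{Groups generated by reflections and aspherical manifolds not covered by Euclidean space}, Ann. of Math. \textbf{117} (1983), 293--324.

\bibitem[Da08]{Da08} M. W. Davis, \emph{The Geometry and Topology of Coxeter Groups}, Princeton Univ. Press, 2008.

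\bibitem[DJ91]{DJ91} M. W. Davis and T. Januszkiewicz, \emph{Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. \textbf{62} (1991), 417--451.

\bibitem[Ed80]{Ed80} R. D. Edwards, \emph{The topology of manifolds and cell-like maps}, Proc. Internat. Congress Math. (Helsinki, 1978), Acad. Sci. Fennica, 1980, 111--127.

\bibitem[HY76]{HY76} A. Hattori and T. Yoshida, \emph{Lifting compact group actions in fiber bundles}, Japan. J. Math. (N.S.) \textbf{2} (1976), 13--25.

\bibitem[HM74]{HM74} M. W. Hirsch and B. Mazur, \emph{Smoothings of Piecewise Linear Manifolds}, Ann. of Math. Studies 80, Princeton Univ. Press, 1974.

\bibitem[KS77]{KS77} R. C. Kirby and L. C. Siebenmann, \emph{Foundational Essays on Topological Manifolds, Smoothings, and Triangulations}, Ann. of Math. Studies 88, Princeton Univ. Press, 1977.

\bibitem[LR78]{LR78} R. Lashof and M. Rothenberg, \emph{$G$-smoothing theory}, Proc. Sympos. Pure Math. 32, Part 1, Amer. Math. Soc., 1978, 211--266.

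\bibitem[Pa13]{Pa13} T. E. Panov, \emph{Geometric structures on moment-angle manifolds}, Russian Math. Surveys \textbf{68} (2013), 503--568; arXiv:1302.2463.

\bibitem[Pa24]{Pa24} T. E. Panov, \emph{Exponential actions defined by vector configurations, Gale duality, and moment-angle manifolds}, arXiv:2411.03366.

\bibitem[PU12]{PU12} T. E. Panov and Yu. Ustinovsky, \emph{Complex-analytic structures on moment-angle manifolds}, Mosc. Math. J. \textbf{12} (2012), 149--172.

\bibitem[Ro52]{Ro52} V. A. Rokhlin, \emph{New results in the theory of four-dimensional manifolds}, Dokl. Akad. Nauk SSSR \textbf{84} (1952), 221--224.

\bibitem[Ta12]{Ta12} J. Tambour, \emph{LVMB manifolds and simplicial spheres}, Ann. Inst. Fourier \textbf{62} (2012), 1289--1317.

\end{thebibliography}

\end{document}
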